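\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\ty}{\mathrm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Degrees of minimal problems in three views]
{Degrees of the point-line minimal problems\\ in three calibrated views}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a formula for the number of solutions of every point-line minimal
problem for three calibrated cameras in which each line is incident to at most
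one of the points. Partial visibility is allowed. By work of Duff, Kohn, Leykin
and Pajdla, these problems fall into 74575 classes. We compactify the space of
camera triples by blowing up a projective bundle over
$(\PP^3)^3/\!\!/PGL_2$. We prove that general image conditions have no common
point on the boundary, and we determine their classes. Each degree then becomes
the integral of an explicit polynomial, which is evaluated by five substitution
rules. As a consequence, all these degrees are divisible by $8$.
\end{abstract}

\maketitle

\section{Introduction}

A calibrated camera is a linear projection $\PP^3\dashrightarrow\PP^2$ given by
a matrix $[R\,|\,t]$ with $R\in SO_3(\CC)$ and $t\in\CC^3$. Up to similarities
of space, the triples of such cameras whose centers are not all equal form an
$11$-dimensional variety
$$\mathcal C\cong SO_3\times SO_3\times\PP^5.$$
Suppose that each camera sees a prescribed part of an arrangement of points and
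lines. The problem of recovering the cameras is \emph{camera-minimal} if general
images admit a finite, nonzero number of solutions in $\mathcal C$. This number
is the \emph{degree} of the problem.

For two cameras, the analogous five-point problem has $20$ solutions, which
come in $10$ pairs \cite{Demazure}. For three cameras the degrees have been
found one problem at a time, by machine computations on random instances.
Kileel \cite{Kileel} obtained $66$ of them by homotopy continuation, among them
the degree $272$ of a relaxation of the four-point problem of \cite{NS}. He
points out that his method singles out one view and does not reach the remaining
combinations of correspondences. The problems in which every camera sees
everything are listed, with degrees, in \cite{PLMP}; see also \cite{Fabbri}.

Duff, Kohn, Leykin and Pajdla \cite{PL1P} classified the three-view problems
with partial visibility in which each line is incident to at most one of the
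points. These are called PL$_1$P's. The camera-minimal ones reduce to $74575$
classes. The degrees below $300$, and those of some subfamilies, are computed
numerically in \cite{PL1P}.

Here we determine the degrees of all of them, by a single formula
(Theorem \ref{main}). The proof uses no machine computation. We write the three
rotations as $2\times2$ matrices up to scale and let them become singular. This
gives a smooth sixfold $M$. The translations form a $\PP^5$-bundle over $M$,
which we blow up until the three trifocal tensors and the three essential
matrices are defined everywhere.

Two difficulties remain. The first is to exclude solutions at the boundary. For
this we degenerate the six tensors to highest weight vectors, an idea taken from
the study of Borel-fixed multiview ideals by Aholt, Sturmfels and Thomas
\cite{AST}. The second is that the obvious equations of an image condition also
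vanish on spurious components. We find these components together with their
multiplicities.

\section{A parameter space for camera triples}\label{space}

We work over $\CC$, with rational Chow groups. Projective bundles parametrize
lines, pullbacks are omitted, and $\{i,j,k\}=\{1,2,3\}$ unless stated otherwise.
We write $p_i$ for a point and $\ell_i$ for a line in the $i$-th image, and we
identify $\ell_i$ with its equation.

\subsection{\bf Definition.}\label{types}
We consider the following types $\tau$ of conditions on a camera triple. Each
has a codimension $|\tau|$ and an irreducible projective variety of data
$\mathbb D_\tau$.
\begin{center}\small
\begin{tabular}{llp{6.1cm}c}
\hline
$\tau$&data&requirement&$|\tau|$\\ \hline
$\ty{PP}_{ij}$&$p_i,p_j$&a point has images $p_i,p_j$&1\\
$\ty{PLL}_i$&$p_i,\ell_j,\ell_k$&a point has image $p_i$, and its other images
lie on $\ell_j,\ell_k$&1\\
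$\ty{LLL}$&$\ell_1,\ell_2,\ell_3$&a line has images $\ell_1,\ell_2,\ell_3$&2\\
$\ty{PPL}_k$&$p_i,p_j,\ell_k$&a point has images $p_i,p_j$, and its third image
lies on $\ell_k$&2\\
$\ty{PPL}^+_k$&$p_i\in\ell_i,\ p_j\in\ell_j,\ \ell_k$&a line has images
$\ell_1,\ell_2,\ell_3$, and a point on it has images $p_i,p_j$&3\\
$\ty{PPP}^s$&$p_i\in\ell_i^{(1)},\dots,\ell_i^{(s)}$, all $i$&a point has images
$p_1,p_2,p_3$, and $s\ge0$ lines through it have the given images&$3+s$\\
\hline
\end{tabular}
\end{center}
The lines through a point in space are called its \emph{pins}. A \emph{problem}
is a list $\tau_1,\dots,\tau_N$ with $\sum|\tau_\nu|=11$. The pairs (camera
triple, images of an arrangement) form an irreducible constructible set of the
same dimension as $\prod\mathbb D_{\tau_\nu}$. We write
$\deg(\tau_1,\dots,\tau_N)$ for the degree of its projection to
$\prod\mathbb D_{\tau_\nu}$. This is $0$ if the projection is not dominant.

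\subsection{\bf Remark.}\label{pl1p}
Every camera-minimal PL$_1$P in three views reduces to such a problem, with the
same degree. Indeed, its arrangement consists of independent free lines and
points with pins. A line seen in at most two views imposes nothing on the
cameras, except that the images of its point, if it has one, must lie on the
observed lines. Moreover, by the convention of \cite{PL1P}, a camera that sees
two pins of a point also sees the point. Hence each free line and each point
with pins imposes either no condition or one condition from the table. For a
minimal PL$_1$P, the degree also counts the full reconstructions
\cite[Section 3]{PL1P}.\medskip

We begin with the rotations. Let $U,U_1,U_2,U_3$ be two-dimensional vector
spaces with volume forms. Equip $W=S^2U$ and $V_i=S^2U_i$ with the discriminant
form. The rotations $W\to V_i$ are the maps $S^2g_i/\det g_i$, where
$g_i:U\to U_i$ is invertible. The isotropic vectors of $V_i$ are the squares.

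Consider the triples $(g_1,g_2,g_3)\in\prod\PP\,\mathrm{Hom}(U,U_i)$ in which no
two maps have a common kernel vector. By the Hilbert--Mumford criterion, these
are both the stable and the semistable points for $\cO(1,1,1)$. The group
$PGL(U)$ acts freely on them. So the quotient $M$ is a smooth projective
compactification of $SO_3\times SO_3$.

The space $W$ descends to a self-dual bundle $\cW$ on $M$. Write $c(\cW)=1-q$.
Put $\Delta_i=\det g_i$, and let $x_i$ be the class of the divisor
$\{\Delta_i=0\}$. On this divisor, the image of $R_i:=S^2g_i$ is an isotropic
line subbundle $u_i\subset V_i$. Put $y_i=-c_1(u_i)$. This is the pullback of
twice the class of a point of $\PP(U_i)$, so $y_i^2=0$.

The map $g_{ij}=g_j\,\mathrm{adj}(g_i)$ is never zero. It defines a morphism
$M\to\PP^3$ with hyperplane class $h_{ij}=(x_i+x_j)/2$. Finally, set
$$\rho=x_1+x_2+x_3,\qquad \omega_i=(x_i^2-q)/4.$$

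\subsection{\bf Lemma.}\label{intM}
{\em The class $y_i$ pushes forward to $2\omega_i$, and $\omega_i^2=0$. If
$n_1+n_2+n_3+2b=6$, then
\begin{equation}\label{monomial}
\int_M x_1^{n_1}x_2^{n_2}x_3^{n_3}q^b=\pm\,8\,(n_1-1)(n_2-1)(n_3-1),
\end{equation}
with the plus sign exactly when $n_1,n_2,n_3$ are all even.}

\begin{proof}
The locus where $g_i$ has a prescribed image is the zero scheme of a regular
section of $U^\vee\otimes\cO_i(1)$. This bundle has $c_1=x_i$ and
$c_1^2-4c_2=q$, so the locus has class $\omega_i$. Two such loci, for the same
$i$, are disjoint. This gives the first two assertions. Also
$\int\omega_1\omega_2\omega_3=1$, because $PGL(U)$ is simply transitive on
triples of distinct points.

The divisor $\{\Delta_1=0\}$ is the product of $\PP(U_1)$ with a fourfold, and
the classes $q,x_2,x_3$ come from that fourfold. So $x_1$ times any polynomial in
$q,x_2,x_3$ has integral zero. Using $x_i^2=q+4\omega_i$ and symmetry, we are
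left with four unknowns,
$$J_1=\textstyle\int q\omega_1\omega_2,\quad J_2=\int q^2\omega_1,\quad
J_3=\int q^3,\quad J_4=\int x_1x_2\omega_1\omega_2 .$$
The relation $h_{12}^4=0$ reads
$$q^2+4q(\omega_1+\omega_2)+12\omega_1\omega_2+x_1x_2(q+2\omega_1+2\omega_2)=0.$$
Multiply it by $\omega_3$, $q$, $\omega_1$ and $x_1x_2$ in turn:
\begin{gather*}
J_2+8J_1+12=0,\qquad J_3+8J_2+12J_1=0,\\
J_2+4J_1+2J_4=0,\qquad J_3+12J_2+32J_1+12J_4=0.
\end{gather*}
Thus $(J_1,J_2,J_3,J_4)=(-2,4,-8,2)$. The right side of (\ref{monomial}),
extended linearly, vanishes on the multiples of $\omega_i^2$ and takes the same
values on all the monomials considered.
\end{proof}

Now we add the translations. The map
$(R_1,R_2,R_3):\cW\to\bigoplus V_i(x_i)$ is injective on every fiber. Let
$\mathcal N$ be its cokernel, of rank $6$, and define
$$X_0=\PP(\mathcal N),\qquad \xi=c_1(\cO_{X_0}(1)).$$
The preimage of $\cO(-\xi)\subset\mathcal N$ is a rank $4$ subbundle
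$\cK\subset\bigoplus V_i(x_i)$, with $c(\cK)=(1-q)(1-\xi)$. We think of
$\PP(\cK)$ as space, of $\PP(\cW)$ as the plane at infinity, and of the
projections
$$P_i:\cK\longrightarrow V_i(x_i)$$
as the cameras. The open set $\{\Delta_1\Delta_2\Delta_3\ne0\}$ of $X_0$ is
$\mathcal C$. At every point of $X_0$ we have
\begin{equation}\label{noker}
\ker P_1\cap\ker P_2\cap\ker P_3=0.
\end{equation}

\subsection{\bf Local coordinates.}\label{coords}
Near a given point of $M$, lift the $g_i$ to matrices. Choose general vectors
$n_i\in U_i$ and put $k_i=\mathrm{adj}(g_i)n_i$. Then $g_ik_i=\Delta_in_i$, and
the $k_i$ are pairwise independent. Rescale the $n_i$ by units so that
$k_1+k_2+k_3=0$.

Let $f_i$ be the composite $\cK\to V_i\to V_i/n_iU_i$. Its kernel on $\cW$ is
$k_iU$, so $f_1,f_2,f_3$ restrict to a basis of $\cW^\vee$. Split
$\cK=\cW\oplus\cO$ by their common kernel, and let $w$ be the last coordinate.

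To study cameras $1$ and $2$, write the vectors of $\cW$ as
$v_0k_2^2+v_1k_1k_2+v_2k_1^2$. Put $m_1=g_1k_2$ and $m_2=g_2k_1$. In the frames
$m_i^2,m_in_i,n_i^2$ of $V_i$ we get
\begin{align*}
P_1&=(v_0,\ \Delta_1v_1+\alpha_1w,\ \Delta_1^2v_2+\beta_1w),\\
P_2&=(v_2,\ \Delta_2v_1+\alpha_2w,\ \Delta_2^2v_0+\beta_2w).
\end{align*}
The first entries are $f_1$ and $f_2$. Together with the analogous
$\alpha_3,\beta_3$, the $\alpha_i,\beta_i$ are homogeneous coordinates on the
fibers of $X_0\to M$. If we pair camera $1$ with camera $3$ instead, then $m_1$
is replaced by $g_1k_3=-m_1-\Delta_1n_1$, and
\begin{equation}\label{change}
(\alpha_1,\beta_1)\ \longmapsto\ (-\alpha_1,\ \beta_1-\Delta_1\alpha_1).
\end{equation}

\section{Resolving the multiview tensors}\label{resolve}

For $p\in V_i\cong\wedge^2V_i^\vee$, write $p=\ell\wedge\ell'$ and put
$\wedge^2P_i(p)=\ell P_i\wedge\ell'P_i$. The \emph{essential matrices} and the
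\emph{trifocal tensors} are the multilinear forms
$$\wedge^2P_i(p_i)\wedge\wedge^2P_j(p_j)\qquad\text{and}\qquad
\wedge^2P_i(p_i)\wedge\ell_jP_j\wedge\ell_kP_k .$$
On $\mathcal C$ they are the equations of the conditions $\ty{PP}_{ij}$ and
$\ty{PLL}_i$. We resolve them by a sequence of modifications
$$X\longrightarrow X_3\longrightarrow X_2\longrightarrow X_1\longrightarrow X_0.$$

The $2\times2$ minors of $P_i$ generate the ideal $(\Delta_i,\alpha_i,\beta_i)$.
It defines a smooth subvariety $B_i$ of codimension $3$. The $B_i$ meet
transversally in pairs and have no common point. Let $X_1$ be obtained by blowing
up all three. Denote the exceptional divisors by $e_i$, with local equations
$\epsilon_i$, and write
$$(\Delta_i,\alpha_i,\beta_i)=\epsilon_i\,(d_i,a_i,b_i),\qquad
(d_i,a_i,b_i)\ne(0,0,0).$$
Where $\Delta_i\neq0$ we take $\epsilon_i=1$. The divisors $\{d_i=0\}$ have
simple normal crossings, and their classes are
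$$\delta_i=x_i-e_i.$$
Locally, $X_1$ is a free torus quotient of an open subset of
$\{\epsilon_id_i=\Delta_i\}\times\CC^6$. So we may treat the $a_i,b_i$ as
independent variables when counting codimensions.

On $X_1$ we have $P_i=(f_i,\epsilon_if_i',\epsilon_if_i'')$, where
\begin{equation}\label{rows}
\begin{array}{lll}
f_1=v_0,&f_1'=d_1v_1+a_1w,&f_1''=\epsilon_1d_1^2v_2+b_1w,\\
f_2=v_2,&f_2'=d_2v_1+a_2w,&f_2''=\epsilon_2d_2^2v_0+b_2w.
\end{array}
\end{equation}
Define the \emph{center} $C_i\subset\PP(\cK)$ by $f_i=f_i'=f_i''=0$. This is the
common kernel of the $2$-forms $\wedge^2P_i(p)/\epsilon_i$, so it is globally
defined. Over any point of $X_1$ the following holds.
\begin{equation}\label{center}
\parbox{11cm}{The center $C_i$ lies in $\PP(\ker P_i)$. It is a point if
$\Delta_i\ne0$. If $\Delta_i=0$, it is a point or a line and it contains $k_i^2$,
which is not in $\ker P_j$ for $j\neq i$.}
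\end{equation}

\subsection{\bf Lemma.}\label{trifocal}
{\em The tensor
$\sT_i=\epsilon_i^{-1}\wedge^2P_i\wedge P_j\wedge P_k$ vanishes nowhere on $X_1$.
Its entries are sections of the class $\xi+\rho+\delta_i$.}

\begin{proof}
Take $i=1$. Up to units,
$$f_1\wedge f_1'\wedge f_2\wedge f_3=a_1,\qquad
f_1\wedge f_1''\wedge f_2\wedge f_3=b_1.$$
If both vanish, then $f_1\wedge f_1'$ is a nonzero multiple of $v_0\wedge v_1$,
and some row of $P_2$ or $P_3$ involves $w$. Modulo $v_0$ and $v_1$, both $f_2$
and $f_3$ are nonzero multiples of $v_2$. Wedging $f_1\wedge f_1'$ with that row,
and with $f_3$ or $f_2$ respectively, gives a nonzero entry. The class is
$\xi+2x_1+x_2+x_3-e_1$.
\end{proof}

For the essential matrices we use their classical description by two orthogonal
quaternions; see \cite{Horn}. Regard $g_{12}$ as an element of $U_1\otimes U_2$,
a space which carries a natural quadratic form. The bundle
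$$\cG_{12}=g_{12}^\perp\otimes\cO(-h_{12})$$
has rank $3$ and total Chern class $(1-h_{12})^4$. Multiplication by $g_{12}$
embeds it as a subbundle of $S^2U_1\otimes S^2U_2=V_1\otimes V_2$.

Let $c\in W\subset U\otimes U$ be the vector joining the two centers. Its
coordinates are
$(-\beta_2/\Delta_2^2,\ \alpha_1/\Delta_1-\alpha_2/\Delta_2,\ \beta_1/\Delta_1^2)$.
Then $\psi_{12}:=d_1d_2\,(g_1\otimes g_2)(c)$ equals
$$\tfrac12(d_2a_1-d_1a_2)(m_1\otimes m_2+\Delta_1\Delta_2\,n_1\otimes n_2)
+d_2b_1\,n_1\otimes m_2-d_1b_2\,m_1\otimes n_2 .$$
The three tensors displayed form a frame of $g_{12}^\perp$. So $\psi_{12}$ is a
regular section of $\cG_{12}(\xi+x_1+x_2+\delta_1+\delta_2)$. Its zero scheme
$F_{12}$ has the ideal
\begin{equation}\label{idealF}
(d_2a_1-d_1a_2,\ d_2b_1,\ d_1b_2).
\end{equation}

\subsection{\bf Lemma.}\label{essential}
{\em {\rm(a)} Up to a unit,
$(\epsilon_1\epsilon_2)^{-1}\wedge^2P_1\wedge\wedge^2P_2=g_{12}\cdot\psi_{12}$.

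{\rm(b)} The scheme $C_1\cap C_2\subset\PP(\cK)$ is the image of a section
$\sigma_{12}$ over $F_{12}$.}

\begin{proof}
(a) On $\mathcal C$ we may assume that $g_1$ and $g_2$ are the identity. Both
sides are then nonzero equivariant maps $W\to W\otimes W$, applied to $c$. They
are proportional by Schur's lemma. At $(n_1^2,n_2^2)$, both take the value
$d_2a_1-d_1a_2$ up to a unit.

(b) By (\ref{rows}), $C_1\cap C_2$ is given by $v_0=v_2=0$ and four linear
equations in $v_1,w$. Their matrix has rank at least one everywhere. Its minors
are the generators (\ref{idealF}), together with $d_1b_1$ and $d_2b_2$. The
products of $d_1b_1$ with $d_2,a_2,b_2$ lie in (\ref{idealF}), and one of these
three is a unit. So $d_1b_1$ lies in (\ref{idealF}), and likewise $d_2b_2$.
\end{proof}

To obtain $X_2$, blow up $\{d_1=d_2=d_3=0\}$, and then the strict transforms of
the loci $\{d_i=d_j=0\}$. On $X_2$ the ideal $(d_i,d_j)$ defines a Cartier divisor
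$D_{ij}$. After division by its equation, $\psi_{ij}$ becomes a section of
$\cG_{ij}(L_{ij})$, where
$$L_{ij}=\xi+x_i+x_j+\delta_i+\delta_j-D_{ij}.$$
Let $Z'_{ij}$ be the zero scheme of this section. Write $(d_1,d_2)$ as the
equation of $D_{12}$ times $(r_1,r_2)$. If $r_1=0$ at a point of $Z'_{12}$, then
$d_1=a_1=b_1=0$ there, which is impossible. The same holds for $r_2$. Hence $r_1$
and $r_2$ are units along $Z'_{12}$, and its equations are
\begin{equation}\label{eqZ}
a_1/r_1=a_2/r_2,\qquad b_1=b_2=0.
\end{equation}

\subsection{\bf Lemma.}\label{Zs}
{\em Each $Z'_{ij}$ is smooth of codimension $3$, and $d_i$ is a nonzerodivisor
on it. Two of the $Z'_{ij}$ meet in codimension at least $5$, and the three have
no common point.}

\begin{proof}
The first assertion follows from (\ref{eqZ}), since the $a_i,b_i$ are independent
variables. On $Z'_{12}\cap Z'_{13}$ there are two further equations, which
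determine $a_3$ and $b_3$.

At a point common to all three, the ratios $(r_1:r_2:r_3)$ are defined and
nonzero. Go around the three pairs using (\ref{eqZ}) and (\ref{change}). The sign
changes three times, so $a_1/r_1=-a_1/r_1$. Then all the $a_i$ and $b_i$ vanish,
and so do all the homogeneous coordinates $\alpha_i,\beta_i$. This is impossible.
\end{proof}

On $X_2\times_M\PP(\cG_{12})\times_M\PP(\cG_{13})\times_M\PP(\cG_{23})$, denote
the tautological subbundles by $\cO(-E_{ij})$. Let $X_3$ be the zero scheme of the
section of
$$\textstyle\bigoplus\big(\cG_{ij}/\cO(-E_{ij})\big)(L_{ij})$$
induced by the $\psi_{ij}$. Every component has dimension at least $11$. By Lemma
\ref{Zs}, the part over $\bigcup Z'_{ij}$ has dimension at most $10$. Thus $X_3$
is an integral local complete intersection, birational to $X_2$. Finally, let
$X\to X_3$ be a projective resolution of singularities.

On $X$, the preimage of $Z'_{ij}$ is a Cartier divisor $Z_{ij}$, and
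$$F_{ij}=D_{ij}+Z_{ij},\qquad Z_{ij}=L_{ij}-E_{ij}.$$
Divide the tensor of Lemma \ref{essential}(a) by the equation of $F_{ij}$. The
result is a nowhere vanishing tensor $\sE_{ij}$, whose entries are sections of
the class $E_{ij}$.

\subsection{\bf Proposition.}\label{rules}
{\em Let $\Phi$ be a polynomial in $\xi,q,x_i,e_i,e_iy_i,D_{ij},E_{ij}$ of total
codimension $11$. Then $\int_X\Phi$ is obtained by applying the following rules
in order.
\begin{enumerate}
\item Reduce modulo the three cubics
$E_{ij}^3-4h_{ij}E_{ij}^2+6h_{ij}^2E_{ij}-4h_{ij}^3$. Then put $E_{ij}=L_{ij}$.
\item Replace $\Phi$ by the polynomial
$$\sum_{(i,j,k)}\frac{\delta_j\delta_k}{(\delta_j-\delta_i)(\delta_k-\delta_j)}\;
\Phi\big|_{D_{ij}=D_{ik}=\delta_i,\ D_{jk}=\delta_j},$$
where the sum runs over the six orderings of $1,2,3$.
\item Put $\delta_i=x_i-e_i$. For $n\ge1$, replace $e_i^n$ by the coefficient of
$T^n$ in
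$$\frac{x_iT}{1-x_iT}\cdot\frac{(\xi+x_i)T}{1-(\xi+x_i)T}\cdot
\frac{(\xi+x_i+y_i)T}{1-(\xi+x_i+y_i)T}.$$
Then put $y_i^2=0$ and $x_iy_i=(x_i^2-q)/2$.
\item Replace $\xi^n$ by the part of codimension $n-5$ of
$(1-q)/\prod(1+x_i)^3$.
\item Apply {\rm(\ref{monomial})}.
\end{enumerate}}

\begin{proof}
The rules are the pushforwards along
$X_3\to X_2\to X_1\to X_0\to M\to\mathrm{pt}$.

(1) The cubic is $\kappa(E_{ij})$, where $\kappa(T)=c_3(\cG_{ij}\otimes T)$. The
class of $X_3$ is the product of the three expressions
$(\kappa(L_{ij})-\kappa(E_{ij}))/(L_{ij}-E_{ij})$. By Lagrange interpolation, the
pushforward of $E_{ij}^n$ times such an expression is $L_{ij}^n$ for $n\le2$.

(2) The map $X_2\to X_1$ is the flat pullback of the toric blowup of $\CC^3$ whose
six cones are $0\le\delta_i\le\delta_j\le\delta_k$. The divisor $D_{ij}$
corresponds to the piecewise linear function $\min(\delta_i,\delta_j)$. The
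tangent weights at the fixed point of such a cone are
$\delta_i,\delta_j-\delta_i,\delta_k-\delta_j$. So the rule is the localization
formula for the equivariant pushforward; cf.\ \cite{Brion}.

(3) The center $B_i$ is the zero scheme, in $\{\Delta_i=0\}$, of a section of
$(V_i/u_i)(\xi+x_i)$, and $c(V_i/u_i)=1+y_i$. Its normal bundle therefore has the
Chern roots $x_i$, $\xi+x_i$, $\xi+x_i+y_i$. Apply
\cite[Corollary 4.2.2]{Fulton} and Lemma \ref{intM}. The centers are transversal,
so they may be treated independently.

(4) The series is $c(\mathcal N)^{-1}$.
\end{proof}

\section{No solutions at the boundary}\label{boundary}

Let $\cI_\tau\subset X\times\mathbb D_\tau$ be the closure of the set of pairs
(camera triple, data satisfying $\tau$). It is irreducible of codimension
$|\tau|$. We write $\cI_{\tau,z}$ for its fiber over $z\in X$. We write
$[\tau]\in A^{|\tau|}(X)$ for the class of its fiber over a general point of
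$\mathbb D_\tau$.

\subsection{\bf Lemma.}\label{borel}
{\em Let $\tau$ be any type other than $\ty{PPP}^s$ with $s\ge1$. For every
$z\in X$, the fiber $\cI_{\tau,z}$ has codimension at least $|\tau|$. For
$\tau=\ty{PPL}^+_k$, the same bound holds for the set of all data with
$(\ell_1,\ell_2,\ell_3)\in\cI_{\ty{LLL},z}$ and
$(p_i,p_j,\ell_k)\in\cI_{\ty{PPL}_k,z}$.}

\begin{proof}
The data in question satisfy equations of the form $\sE_{ij}(p_i,p_j)=0$ and
$\sT_i(p_i,\ell_j,\ell_k)=0$. Here a line that is not part of the data ranges
over all lines through the given point. For $\ty{LLL}$, the point $p_i$ ranges
over $\ell_i$.

These equations make sense for six arbitrary nonzero tensors. The dimension of
their solution set is an upper semicontinuous function on a product of six
projective spaces, and it is invariant under $\prod GL(V_i)$. By Borel's fixed
point theorem, it attains its maximum at the unique point fixed by a Borel
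subgroup. There, for fixed flags $o_i\in O_i$ in the three image planes,
$$\sE_{ij}=O_i(p_i)\,O_j(p_j),\qquad \sT_i=O_i(p_i)\,\ell_j(o_j)\,\ell_k(o_k).$$
The types of codimension one are now clear. We check the others.

$\bullet$ $\ty{PPP}^0$. At least two of the $p_i$ lie on $O_i$. If the third, say
$p_3$, does not, then $\sT_3$ gives $p_1=o_1$ or $p_2=o_2$.

$\bullet$ $\ty{PPL}_3$. Say $p_1\in O_1$. Then $\sT_2$ gives $p_2\in O_2$, or
$p_1=o_1$, or $o_3\in\ell_3$.

$\bullet$ $\ty{LLL}$. Either some $\ell_i$ equals $O_i$, or two of the $\ell_i$
contain $o_i$.

$\bullet$ $\ty{PPL}_3^+$. On each of the six components just found, $\sE_{12}$
imposes one more condition, unless $\ell_1=O_1$ or $\ell_2=O_2$. If $\ell_1=O_1$,
then $\sT_2$ imposes one more condition, as for $\ty{PPL}_3$. The other case is
symmetric.
\end{proof}

Points with pins need a separate argument. Let $A_i\subset\PP(V_i)$ be the
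complement of the isotropic conic, and fix $p=(p_1,p_2,p_3)\in\prod A_i$. Put
$$\cH_i=(V_i/p_i)(x_i),\qquad \cH=\cH_1\oplus\cH_2\oplus\cH_3.$$
Let $S_i\subset\cW^\vee$ be the space of forms $\ell R_i$ with $p_i\in\ell$. If
$\Delta_i\ne0$, it is a plane, which moves freely with $p_i$. If $\Delta_i=0$, it
is the line spanned by $f_i$, because $p_i\ne u_i$. In particular, each $S_i$ is
nonzero, and any two of them span at least a plane.

We say that $g\in M$ is \emph{parallel to} $p$ if $S_1+S_2+S_3\neq\cW^\vee$. This
means that $\cW\to\cH$ has rank $2$; its rank is never smaller. We shall use
Rado's theorem \cite{Rado}: subspaces $S_1,S_2,S_3$ admit independent
representatives if, for each $n$, any $n$ of them span a space of dimension at
least $n$.

\subsection{\bf Lemma.}\label{parallel}
{\em For general $p$, the points of $M$ parallel to $p$ form a set of dimension at
most $2$. This set does not meet $\{\Delta_1=\Delta_2=\Delta_3=0\}$. For general
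$p$ and $p'$, the two sets are disjoint.}

\begin{proof}
Suppose that exactly $r$ of the $\Delta_i$ vanish at $g$. Such $g$ form a set of
dimension $6-r$. If $r=3$, the $S_i$ span. If $r\le2$, being parallel to $g$
imposes $4-r$ conditions on $p$. This proves the first two assertions. It also
proves the third for $r\le1$, since then $2(4-r)>6-r$. If $\Delta_1=\Delta_2=0$,
then $g$ determines $p_3$, so $g$ cannot be parallel to both $p$ and $p'$.
\end{proof}

Fix a problem $\tau_1,\dots,\tau_N$. Choose a dense open subset
$X^\circ\subset\mathcal C$ on which the centers are not collinear and
$X\to X_0$ is an isomorphism. Shrink it so that the finitely many $\cI_\tau$ that
we use are flat over $X^\circ$, with integral fibers.

\subsection{\bf Proposition.}\label{product}
{\em We have $\deg(\tau_1,\dots,\tau_N)=\int_X[\tau_1]\cdots[\tau_N]$.}

\begin{proof}
Let $\cI$ be the fiber product of the $\cI_{\tau_\nu}$ over $X$, and let
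$\mathbb D=\prod\mathbb D_{\tau_\nu}$. We claim that the part of $\cI$ over
$X\setminus X^\circ$ does not dominate $\mathbb D$.

Consider a condition of type $\ty{PPP}^s$, and suppose that $z$ is not parallel
to its triple $p$. By Rado's theorem, each pin must then satisfy the nontrivial
equation $\det(\ell_1R_1,\ell_2R_2,\ell_3R_3)=0$. So the bound of Lemma
\ref{borel} also holds for this part of $\cI_{\ty{PPP}^s,z}$.

By Lemma \ref{parallel}, for general data, $z$ is parallel to the triple of at
most one condition. Let $\nu$ be its index, or any index if there is none. Since
$\cI_{\tau_\nu}$ is irreducible, its part over $X\setminus X^\circ$ has dimension
at most $10+\dim\mathbb D_{\tau_\nu}-|\tau_\nu|$. Every other condition $\tau$
adds at most $\dim\mathbb D_\tau-|\tau|$. The total is at most $\dim\mathbb D-1$,
which proves the claim.

Over $X^\circ$, the scheme $\cI$ is integral and is birational to the set in
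Definition \ref{types}. Its general fiber over $\mathbb D$ is reduced, since the
characteristic is zero. So the $N$ cycles meet in $\deg(\tau_1,\dots,\tau_N)$
points, each with multiplicity one.
\end{proof}

\section{The classes of the conditions}\label{classes}

The forms $\sE_{ij}$ and $\sT_i$ vanish identically at no point of $X$, and they
are irreducible at a general point. Therefore
\begin{equation}\label{divisors}
[\ty{PP}_{ij}]=E_{ij},\qquad[\ty{PLL}_i]=\xi+\rho+\delta_i .
\end{equation}

Next, let $\mathcal L\subset X\times\mathbb D_{\ty{LLL}}$ be the scheme where the
forms $\ell_1P_1,\ell_2P_2,\ell_3P_3$ are dependent. Write
$\ell_i=(\ell_i^0,\ell_i^1,\ell_i^2)$ in the frames of \ref{coords}. Let $N_i$ be
the scheme $\{\epsilon_i=\ell_i^0=0\}$. It is the locus over $e_i$ where
$u_i\in\ell_i$.

\subsection{\bf Lemma.}\label{LLL}
{\em As cycles, $[\mathcal L]=[\cI_{\ty{LLL}}]+\sum[N_i]$. Hence
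$$[\ty{LLL}]=\xi\rho+\sum_{i\le j}x_ix_j-q-\sum_ie_iy_i .$$
Moreover, at the generic point of each component of $N_3$, the four forms
\begin{equation}\label{four}
\ell_1P_1,\quad\ell_2P_2,\quad f_3,\quad\ell_3^1f_3'+\ell_3^2f_3''
\end{equation}
are independent.}

\begin{proof}
Every component of $\mathcal L$ has codimension at most $2$. Fix $z\in X$ and
consider a minimal dependent subset of the three forms.

\emph{One form.} The equation $\ell_iP_i=0$ has codimension $\mathrm{rank}\,P_i$.
This is at least $2$, except over $e_i$, where the equation defines $N_i$.

\emph{Two forms.} They determine a point in the projectivized intersection of the
row spaces of $P_i$ and $P_j$. So this case has codimension $n-1$, where $n$ is
the dimension of the sum of the two row spaces. If $n=2$, then
$\Delta_i=\Delta_j=0$, and the sum is $\la f_i,f_j\ra$. By (\ref{center}) the row
spaces are then $\la f_i\ra$ and $\la f_j\ra$, and the case does not occur.

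\emph{Three forms.} The relation is a point of $\PP(\cK^\perp)=\PP^4$, and it
determines the three lines.

So, away from the $N_i$, all fibers of $\mathcal L$ have codimension at least
$2$. Over $X^\circ$ the first two cases have codimension $3$, so the fiber is the
closure of the image of $\PP^4$. It is generically reduced, because for
independent $\ell_1P_1,\ell_2P_2$ its equations are linear in $\ell_3$. Thus the
components of $\mathcal L$ are $\cI_{\ty{LLL}}$ and those of the $N_i$.

The independence of (\ref{four}) follows from $\sT_3\ne0$, since on $e_3$ every
nonzero entry of $\sT_3$ involves $f_3\wedge f_3'$ or $f_3\wedge f_3''$. Now
$$\ell_3P_3=\ell_3^0f_3+\epsilon_3(\ell_3^1f_3'+\ell_3^2f_3'').$$
So $\mathcal L$ has the ideal $(\ell_3^0,\epsilon_3)$ at the generic points of
$N_3$. Finally, by Porteous' formula \cite[Theorem 14.4]{Fulton}, a general fiber
of $\mathcal L$ over $\mathbb D_{\ty{LLL}}$ has class
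$c_2(\cK^\vee-\bigoplus\cO(-x_i))$.
\end{proof}

For the remaining types we keep track of the point in space. Let
$\pi:\PP(\cK)\to X$ be the projection, with tautological subbundle $\cO(-\zeta)$.
For a polynomial $\phi(\zeta)$, the class $\la\phi\ra:=\pi_*\phi$ is the
coefficient of $\zeta^3$ in the remainder of $\phi$ modulo
$\zeta(\zeta^2-q)(\zeta-\xi)$.

On $X_1\times A_i$, the restriction of $\cK\to\cH_i$ to $e_i$ takes values in the
line subbundle $u_i(x_i)$. Let $\cF_i\subset\cH_i$ be the elementary modification
formed by the sections with this property, and pull it back to $X\times A_i$. If
$p_i=(p^0,p^1,p^2)$, then $(p^1,p^2)\ne(0,0)$. The map $\cK\to\cF_i$ is given
locally by
\begin{equation}\label{ray}
\big(\ell P_i,\ \ p^2f_i'-p^1f_i''\big),
\end{equation}
where $\ell=(1,*,*)$ is a line through $p_i$. Let $\Gamma_i$ be the zero scheme of
the induced section of $\cF_i(\zeta)$. It is the ray of $p_i$.

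For fixed $p_i$, the quotient $\cH_i/\cF_i$ is a line bundle of class $x_i+y_i$ on
$e_i$. Hence $c_1(\cF_i)=x_i+\delta_i$ and $c_2(\cF_i)=x_i\delta_i+e_iy_i$. We
put
\begin{equation}\label{notation}
\begin{gathered}
\gamma_i=c_2(\cF_i(\zeta))=(\zeta+x_i)(\zeta+\delta_i)+e_iy_i,\\
\lambda_i=\zeta+x_i,\qquad\theta=\xi+\rho-\zeta,\\
\la\phi\ra_{ij}=D_{ij}\,\phi(0)+(L_{ij}-E_{ij})\,\phi(\xi+D_{ij}).
\end{gathered}
\end{equation}

\subsection{\bf Lemma.}\label{common}
{\em We have $\pi_*\big(\phi(\zeta)\cap\sigma_{ij*}[F_{ij}]\big)=\la\phi\ra_{ij}$.}

\begin{proof}
On $D_{12}$ the common center is $k_1k_2\in\cW$. This vector is not isotropic, so
the line bundle it spans has trivial square, and $\zeta=0$.

On $Z'_{12}$ the common center is $(v_0:v_1:v_2:w)=(0:-a_1:0:d_1)$. The coordinate
$w$ is a section of the class $\zeta-\xi$. By Lemma \ref{Zs} and (\ref{eqZ}), we
get $\zeta-\xi=\delta_1=D_{12}$ on $Z'_{12}$. This identity pulls back to
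$Z_{12}$.
\end{proof}

Consider the schemes
\begin{align*}
\cY_P&=\Gamma_1\cap\Gamma_2\cap\Gamma_3
&&\subset\ \PP(\cK)\times A_1\times A_2\times A_3,\\
\cY_L&=\Gamma_1\cap\Gamma_2\cap\{\ell_3P_3v=0\}
&&\subset\ \PP(\cK)\times A_1\times A_2\times\PP(V_3^\vee),
\end{align*}
where $v$ is the point of $\PP(\cK)$. Both are smooth and irreducible over
$X^\circ$. Call the closures of these parts the \emph{main components}. They map
birationally to $\cI_{\ty{PPP}^0}$ and $\cI_{\ty{PPL}_3}$.

\subsection{\bf Proposition.}\label{points}
{\em For general data, the fibers of the two main components have the classes
$$\gamma_1\gamma_2\gamma_3-\sum_{i<j}\gamma_k\cap\sigma_{ij*}[F_{ij}]
\qquad\text{and}\qquad
\gamma_1\gamma_2\lambda_3-\lambda_3\cap\sigma_{12*}[F_{12}]$$
in $\PP(\cK)$. Every other component of $\cY_L$ has the form
$\{v\in\sigma_{12}(F),\ \ell_3P_3v=0\}$, with $F$ a component of $F_{12}$ and
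$p_1,p_2$ arbitrary.}

\begin{proof}
The components of $\cY_P$ and $\cY_L$ have dimension at least $14$ and $15$
respectively. Fix $z\in X$ and $v$, and give each view a weight.

Suppose the view carries a point. By (\ref{ray}), the admissible $p_i$ form at
most a point if $P_iv\ne0$, a line if $P_iv=0$ and $v\notin C_i$, and all of $A_i$
if $v\in C_i$. We assign the weights $0,1,2$ to these three cases. A view that
carries a line has weight $1$ if $P_iv=0$, and weight $0$ otherwise. Thus the
weights bound the excess dimension of the set of admissible data.

By (\ref{noker}), at most two weights are nonzero. Apart from the case $(2,2)$,
the set of $v$ with given weights has codimension at least their sum:

$\bullet$ for the weight $1$, it lies in the plane $f_i=0$;

$\bullet$ for the weight $2$, it lies in $C_i$;

$\bullet$ for the weights $(1,1)$, it lies on the line $f_i=f_j=0$;

$\bullet$ for the weights $(2,1)$, it is at most a point, by (\ref{center}).

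\noindent
So, away from the $C_i\cap C_j$, the fibers over $z$ have dimension at most $3$
and $4$ respectively. It follows that every component other than the main one
lies over some $C_i\cap C_j=\sigma_{ij}(F_{ij})$, where both views $i,j$ carry
points.

Take $(i,j)=(1,2)$. On $\sigma_{12}(F_{12})$ we have $P_3v\ne0$ by (\ref{noker}).
So there the condition in the third view is pulled back by the morphism
$v\mapsto P_3v\in\PP(V_3)$, while $p_1$ and $p_2$ are free. These loci have
dimension $14$ and $15$, as expected.

It remains to find their multiplicities. At any $z$, the map
$\cK\to\cF_1\oplus\cF_2$ has rank at least $3$ for general $p_1,p_2$. To see
this, take $p^0=0$ in (\ref{ray}) for both views. The rows then include $f_1$,
$f_2$ and a general combination of $f_1',f_1''$, and these are independent by
(\ref{rows}). Where the rank is at least $3$, the scheme $\Gamma_1\cap\Gamma_2$
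maps isomorphically to the zero scheme of the determinant. By Lemma
\ref{essential}(a), the divisor of this determinant is
$F_{12}+\{\sE_{12}(p_1,p_2)=0\}$. Hence the multiplicities are those of $F_{12}$.

Both schemes have the expected dimension. So their general fibers represent
$\gamma_1\gamma_2\gamma_3$ and $\gamma_1\gamma_2\lambda_3$, and the result
follows.
\end{proof}

\subsection{\bf Proposition.}\label{PPL}
{\em We have
\begin{align*}
[\ty{PPL}_k]&=\la\gamma_i\gamma_j\lambda_k\ra-\la\lambda_k\ra_{ij},\\
[\ty{PPL}^+_k]&=\la\gamma_i\gamma_j\lambda_k\theta\ra-\la\lambda_k\theta\ra_{ij}
-E_{ij}\,e_ky_k .
\end{align*}}

\begin{proof}
The first formula follows from Lemma \ref{common} and Proposition \ref{points}.

For the second, take $k=3$. Add lines $\ell_1\ni p_1$ and $\ell_2\ni p_2$ to the
main component of $\cY_L$. We obtain a variety $\cY'$ of dimension $17$. The forms
$\ell_iP_i$ descend to $\cK/\cO(-\zeta)$. Their determinant defines a divisor
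$\Theta\subset\cY'$, whose class is $\theta$ when the data are fixed.

Over $X^\circ$, this determinant is a bilinear form in $(\ell_1,\ell_2)$, which is
nondegenerate in general. It vanishes identically only where the two rays
coincide, and this happens in codimension $2$. So $\Theta$ is integral over
$X^\circ$, and this part maps birationally to $\cI_{\ty{PPL}^+_3}$.

Now forget $v$, and consider the image of any other component of $\Theta$. It lies
over $X\setminus X^\circ$. If its dimension is $16$, then its fibers over $X$ have
codimension at most $2$ in $\mathbb D_{\ty{PPL}^+_3}$. The image satisfies the
condition $\ty{PPL}_3$ and lies in $\mathcal L$. By Lemma \ref{borel}, it does not
lie in $\cI_{\ty{LLL}}$. It does not lie in $N_1$ either: since $p_1\ne u_1$, the
requirement $u_1\in\ell_1$ would be a third condition. The same goes for $N_2$. By
Lemma \ref{LLL}, the image is therefore a component of the complete intersection
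$$N=\{\epsilon_3=\ell_3^0=\sE_{12}(p_1,p_2)=0\}.$$

A divisor in $\PP^2\times\PP^2$ meets every product $\ell_1\times\ell_2$. So each
component of $N$ dominates a component of $N_3$, and the forms (\ref{four}) are
independent at its generic point. Over that point, the two equations
$\ell_3P_3v=0$ and $\det=0$ generate the ideal $(\ell_3^0,\epsilon_3)$.

Let $\Gamma$ be the closure of the part of $\Gamma_1\cap\Gamma_2$ over $X^\circ$,
with the three lines added. It is proper and birational over $\{\sE_{12}=0\}$.
Also $[\cY']$ is the divisor of $\ell_3P_3v$ on $\Gamma$, because $\sE_{12}$ does
not vanish on the other components of $\cY_L$. By the projection formula, the
remaining components of $\Theta$ push forward to $[N]$. For general data, $N$ has
class $E_{12}\,e_3y_3$.
\end{proof}

We turn to points with several pins. Let $\chi(T)$ be the quotient in the
Euclidean division of $T(T^2-q)(T+\xi)$ by $T+\zeta$. Thus
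$\chi(T)=c_3\big((\cK/\cO(-\zeta))^\vee\otimes T\big)$. Define
\begin{equation}\label{thetas}
\theta_s=\sum_{\substack{I\subset\{1,\dots,6\}\\|I|=3}}
\Big(\rho-\sum_{a\in I}t_a\Big)^{s}\ \prod_{b\notin I}
\frac{\chi(t_b)}{\prod_{a\in I}(t_b-t_a)} .
\end{equation}
This is a polynomial in $t_1,\dots,t_6$, which we evaluate at
$(x_1,x_1,x_2,x_2,x_3,x_3)$. Put
$$\Pi_s=\la\gamma_1\gamma_2\gamma_3\theta_s\ra-\sum_{i<j}\la\gamma_k\theta_s\ra_{ij}.$$

\subsection{\bf Lemma.}\label{sigma}
{\em For general $p$, the locus in $X_3$ where $\cK\to\cH$ has rank $2$ has
dimension at most $4$.}

\begin{proof}
Let $\Sigma$ be the corresponding locus in $X_2$. The map $X_3\to X_2$ has fiber
$\PP^2$ over a point that lies on exactly one $Z'_{ij}$. So it suffices to show
that $\dim\Sigma\le4$, and that the sets $\Sigma\cap Z'_{ij}$ are pairwise
disjoint and of dimension at most $2$.

The locus $\Sigma$ lies over the points $g$ parallel to $p$, which form a set of
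dimension at most $2$. At such a point, let $k$ span the kernel of $\cW\to\cH$.
Number the cameras so that $\Delta_3\ne0$. In the fiber of $X_0$ over $g$, the
rank is $2$ exactly on the line of translations
$$(\mu_1p_1,\ \mu_2p_2,\ 0),\qquad(\mu_1:\mu_2)\in\PP^1 .$$
Suppose $\Delta_i=0$. Since $p_i\ne u_i$, a point of this line is on $B_i$ if
$\mu_i=0$, and it has $d_i=0$ otherwise. Recall also that $d_i$ and $d_j$ vanish
together on $Z'_{ij}$. There are three cases.

\emph{Case $\Delta_1\Delta_2\ne0$.} The fiber of $\Sigma$ is the line. The
$Z'_{ij}$ cut it in the three distinct points where two centers coincide.

\emph{Case $\Delta_1=0\ne\Delta_2$.} The fiber is the line, with a plane
$(d_1:a_1:b_1)$ attached at $\mu_1=0$. The set $Z'_{23}$ meets it only at
$\mu_2=0$. By (\ref{eqZ}), each of $Z'_{12}$ and $Z'_{13}$ meets it in at most one
point, which lies in the plane. If these two points were equal, $C_1$ would be the
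line through the distinct centers $C_2,C_3$, and that line has direction $k$. By
(\ref{center}), $k$ would be isotropic. This is false, because $R_3k$ spans $p_3$.

\emph{Case $\Delta_1=\Delta_2=0$.} The fiber is the union of a $\PP^1$-bundle over
$\{\mu_1\mu_2\ne0\}$ and, over each $\mu_i=0$, a plane $(d_i:a_i:b_i)$ together
with a $\PP^1$-bundle over its line $d_i=0$. So it has dimension $2$. For $i=1,2$,
the set $Z'_{i3}$ meets it in at most one point, which has $\mu_i=0$ and
$d_i\ne0$.

On $Z'_{12}$ we have $d_1=d_2=0$, so it avoids these two points. By (\ref{eqZ}),
it has at most one point over each $(\mu_1:\mu_2)$. Here $g$ is determined by
$(u_1,u_2)$ up to two choices, since $R_3(k_1k_2)$ spans $p_3$. For $\mu_i\ne0$,
the equation $b_i=0$ says that $p_i$ lies on the tangent to the conic at $u_i$.
This confines $g$ to a curve. Hence this part of $\Sigma\cap Z'_{12}$ also has
dimension at most $2$.
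\end{proof}

\subsection{\bf Proposition.}\label{pins}
{\em For general $p$ we have $\Pi_s=[\ty{PPP}^s]+\varrho$, where the class
$\varrho$ is supported over the points of $M$ parallel to $p$ and pushes forward
to zero in $X_3$.}

\begin{proof}
Let $Y\subset\PP(\cK)$ be the fiber over $p$ of the main component of $\cY_P$. It
has dimension $8$. On $Y$ we have a map $\cK/\cO(-\zeta)\to\cH$, which is
generically injective. Let $\mathbb G$ be the Grassmann bundle of $3$-planes
$\cS\subset\cH$. On $Y\times_X\mathbb G$, consider the induced section of
$$\mathrm{Hom}\big(\cK/\cO(-\zeta),\ \cH/\cS\big).$$
Its localized top Chern class \cite[\S14.1]{Fulton} is $[\widetilde Y]+\eta$. Here
$\widetilde Y$ is the closure of the graph of $Y\dashrightarrow\mathbb G$. The
$8$-cycle $\eta$ is supported where $\cK\to\cH$ has rank $2$ and $\cS$ contains its
image. Those $\cS$ form a $\PP^3$. By Lemma \ref{sigma}, the image of the support
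of $\eta$ in the Grassmann bundle over $X_3$ has dimension at most $7$. So $\eta$
pushes forward to zero there.

A pin $(\ell_1,\ell_2,\ell_3)$ defines the divisor
$$\det\big(\cS\to\textstyle\bigoplus\cO(x_i)\big)=0,$$
of class $\varpi=\rho-c_1(\cS)$. At a general point of $\widetilde Y$, it says that
the three planes $\ell_iP_i=0$ share a line.

At every point of $\widetilde Y$, this determinant is a nonzero trilinear form in
the pin. Indeed, the images of the three $\cH_i^\vee$ span $\cS^\vee$. Since $\cS$
contains the image of $\cW$, each of them is nonzero and any two span at least a
plane. So Rado's theorem applies. The form is irreducible at a general point.

It follows that, as $p$ varies, the family cut out by $s$ pins is flat over the
family of the $\widetilde Y$, with integral general fiber. So it is integral, and
it is birational to $\cI_{\ty{PPP}^s}$. Therefore
$\varpi^s\cap[\widetilde Y]$ pushes forward to $[\ty{PPP}^s]$.

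On the other hand, $\cH$ has the Chern roots $t_1,\dots,t_6$. By Bott's formula on
the fibers of $\mathbb G$, the class $\varpi^s\cap([\widetilde Y]+\eta)$ pushes
forward to $\theta_s\cap[Y]$. By Proposition \ref{points} and Lemma \ref{common},
the image of this class in $X$ is $\Pi_s$. Take for $\varrho$ the image of
$\varpi^s\cap\eta$.
\end{proof}

\section{Calculation of the degrees}\label{degrees}

With the notation (\ref{notation}) and (\ref{thetas}), attach to each type $\tau$
the following polynomial $\Phi_\tau$.
$$\begin{array}{ll}
\ty{PP}_{ij}:&E_{ij}\\[2pt]
\ty{PLL}_i:&\xi+\rho+\delta_i\\[2pt]
\ty{LLL}:&\xi\rho+\sum_{i\le j}x_ix_j-q-\sum_ie_iy_i\\[2pt]
\ty{PPL}_k:&\la\gamma_i\gamma_j\lambda_k\ra-\la\lambda_k\ra_{ij}\\[2pt]
\ty{PPL}^+_k:&\la\gamma_i\gamma_j\lambda_k\theta\ra-\la\lambda_k\theta\ra_{ij}
-E_{ij}e_ky_k\\[2pt]
\ty{PPP}^s:&\la\gamma_1\gamma_2\gamma_3\theta_s\ra-\sum_{i<j}\la\gamma_k\theta_s\ra_{ij}
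\end{array}$$

\subsection{\bf Theorem.}\label{main}
{\em For every problem $\tau_1,\dots,\tau_N$ we have
$$\deg(\tau_1,\dots,\tau_N)=\int_X\Phi_{\tau_1}\cdots\Phi_{\tau_N},$$
where the integral is evaluated by the five rules of Proposition
{\rm\ref{rules}}. The problem is camera-minimal if and only if this number is
nonzero. In particular, the formula gives the degree of every camera-minimal
{\rm PL}$_1${\rm P} in three calibrated views.}

\begin{proof}
By (\ref{divisors}), Lemma \ref{LLL}, and Propositions \ref{PPL} and \ref{pins}, we
have $[\tau_\nu]=\Phi_{\tau_\nu}-\varrho_\nu$. Here $\varrho_\nu=0$ unless
$\tau_\nu$ is of type $\ty{PPP}^s$. Substitute in Proposition \ref{product} and
expand.

A term containing two of the $\varrho_\nu$ vanishes, because their supports are
disjoint by Lemma \ref{parallel}. A term containing exactly one vanishes by the
projection formula, because all the $\Phi_\tau$ are pulled back from $X_3$. The
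last assertion follows from Remark \ref{pl1p}.
\end{proof}

\subsection{\bf Corollary.}\label{eight}
{\em The degree of every camera-minimal {\rm PL}$_1${\rm P} in three calibrated
views is divisible by $8$.}

\begin{proof}
Let $\Lambda$ be the ring generated over $\mathbb Z$ by $q$, the $x_i$ and the
$2\omega_i$. The $\Phi_\tau$ have integer coefficients; for $\theta_s$ this follows
from Gauss's lemma. The cubics of rule (1) have coefficients in $\Lambda$, because
$$2h_{ij}=x_i+x_j,\qquad 2h_{ij}^2=q+x_ix_j+2\omega_i+2\omega_j .$$
Rule (2) introduces no denominators, again by Gauss's lemma. Neither do rules (3)
and (4), since $x_iy_i=2\omega_i$. So the degree is the integral over $M$ of an
element of $\Lambda$.

By the proof of Lemma \ref{intM}, this integral is an integer combination of the
numbers $8\int\omega_1\omega_2\omega_3$, $4J_1$, $2J_2$, $J_3$ and $4J_4$. Each of
them is $\pm8$.
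\end{proof}

\subsection{\bf Example.}
Take five conditions $\ty{LLL}$ and one condition $\ty{PLL}_1$. Rules (1) and (2)
do nothing. Since $y_i^2=0$, no $e_i$ occurs to a power higher than $2$, so rule
(3) deletes every term containing an $e_i$. Put $\mu=\sum_{i\le j}x_ix_j-q$. Rule
(4) sends $\xi^5$ to $1$ and $\xi^6$ to $-3\rho$, so
$$(\xi\rho+\mu)^5(\xi+\rho+x_1)\ \longmapsto\ 5\rho^4\mu-2\rho^6+\rho^5x_1 .$$
By (\ref{monomial}), we have $\int\rho^6=600$, $\int\rho^5x_1=200$ and
$\int\rho^4\mu=384$. The degree is $1920-1200+200=920$.\medskip

Table \ref{tab} shows further values of the formula, expanded by hand. They play no
role in the proofs. A reference indicates a machine computation of the same number.
The last problem is one of those left out in \cite{Kileel}. For it, rule (3) splits
the integral as $51528-8352+48$, according to the number of centers $B_i$ involved.

\begin{table}[ht]
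\caption{Some problems and their degrees}\label{tab}
\begin{tabular}{lrl}
\hline\noalign{\smallskip}
Problem&Degree&Reference\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\ty{PPP}^0+\ty{PPP}^5$&64&\cite{PLMP}\\
$\ty{PPP}^1+\ty{PPP}^4$&240&\cite{PLMP}\\
$\ty{PPP}^2+\ty{PPP}^3$&480&\cite{PLMP}\\
$2\,\ty{PPP}^0+\ty{PPP}^2$&224&\cite{PLMP}\\
$\ty{PPP}^0+2\,\ty{PPP}^1$&312&\cite{PLMP,Fabbri}\\
$\ty{PPP}^0+4\,\ty{PPL}_3$&160&\cite{Kileel}\\
$3\,\ty{PPP}^0+\ty{LLL}$&216&\cite{Kileel,Fabbri}\\
$3\,\ty{PPP}^0+\ty{PPL}_3$&272&\cite{Kileel}\\
$3\,\ty{PPP}^0+2\,\ty{PLL}_1$&448&\cite{Kileel}\\
$3\,\ty{PPP}^0+\ty{PP}_{12}+\ty{PLL}_1$&368&\\
$3\,\ty{PPP}^0+\ty{PP}_{12}+\ty{PLL}_3$&464&\\
$3\,\ty{PPP}^0+\ty{PLL}_1+\ty{PLL}_2$&520&\\
$5\,\ty{LLL}+\ty{PLL}_1$&920&\cite{Kileel}\\
$4\,\ty{LLL}+3\,\ty{PLL}_1$&1464&\cite{Kileel}\\
$4\,\ty{PLL}_1+4\,\ty{PLL}_2+3\,\ty{PLL}_3$&43224&\\
\noalign{\smallskip}\hline
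\end{tabular}
\end{table}

Theorem \ref{main} does not cover arrangements in which a line is incident to two of
the points, nor problems with four or more views.

\end{document}
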